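# Slice-Bennequin equality without complex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The converse of the slice-Bennequin inequality fails for a strictly pseudoconvex domain in $\mathbb C^2$. There are links in its boundary for which the inequality is an equality, although every complex curve bounded by a link of the same smooth type falls short of the maximal Euler characteristic by an arbitrarily large amount.

## §1. Introduction

A surface $F$ in a Stein domain, with positively transverse boundary, satisfies the *slice-Bennequin inequality* $\operatorname{sl}(F)\le-\chi(F)$ (see §2). Call $F$ *sharp* if equality holds. Nonsingular complex curves are sharp, and so are symplectic surfaces. The *converse problem* asks whether a link that bounds a sharp surface must, after an isotopy, bound a complex curve of the same Euler characteristic.

Consider the strictly pseudoconvex domain
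$$X:=\{(z_1,z_2)\in(\mathbb C\setminus0)^2:\ \log^2|z_1|+\log^2|z_2|\le1\}\cong T^2\times D^2 .$$
For an oriented link $L\subset\partial X$, let $\chi_s(L)$ be the greatest Euler characteristic of a smooth oriented surface in $X$, without closed components, bounded by $L$.

**Theorem.** *For every $N\ge1$ there is a link $L_N\subset\partial X$ with the following properties.*

1. *$L_N$ bounds a sharp surface $F_N$, and $\chi(F_N)=\chi_s(L_N)=N$.*
2. *If $C\subset X$ is a nonsingular complex curve, transverse to $\partial X$, and $\partial C$ is smoothly isotopic to $L_N$, then $\chi(C)\le0$.*

*Statement (2) holds for every Stein structure on $X$. It also holds for symplectic surfaces with positively transverse boundary, for every Liouville structure on $X$.*

For the $4$-ball the inequality is due to Rudolph [22], and it underlies his slice estimates for pretzel links [23]. For Stein domains it is due to Lisca–Matić [17] and Akbulut–Matveyev [1]. In $S^3$ the boundaries of complex curves are the quasipositive links [20, 4], and Hayden [11] has studied the analogous links in Stein boundaries.

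The converse problem for the ball is [7, Question 7.3] and part of [3, Problem 1.70]. Iida and Suzuki [14] recently solved it affirmatively for Seifert surfaces, and Breen and Zupan [5] did so for star-shaped ribbon disks. The three-dimensional converse is known to fail in the presence of Giroux torsion (see [12]), but Giroux torsion does not occur in Stein boundaries [8]. The Theorem appears to give the first counterexample in a Stein domain. It does not settle the problem for the ball.

The links are constructed in §3. An obstruction, based on the classification of fillings of circle bundles by Lisi, Van Horn-Morris and Wendl [18], is set up in §4 and applied in §5.

## §2. Sharp surfaces

Write $z_1=e^{p+i\theta}$ and $z_2=e^{q+i\varphi}$, so that $X=\{p^2+q^2\le1\}$. Put $Y:=\partial X$. The torus $T:=\{p=q=0\}$ generates $H_2(X)$, and $T\cdot T=0$.

A *Liouville form* on a compact oriented $4$-manifold is a $1$-form $\lambda$ such that $d\lambda\wedge d\lambda>0$ and $\lambda$ restricts to a positive contact form on the boundary. A Stein structure determines such a form. A nonsingular complex curve transverse to the boundary is then symplectic, and its boundary is positively transverse to the contact structure. From now on, "transverse link" means "positively transverse link".

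Fix any Liouville form $\lambda$ on $X$, and let $\xi:=\ker(\lambda|_Y)$. By the theorem of Gromov and Eliashberg, $\xi$ is tight. Its Euler class therefore vanishes on embedded tori [6]. Since $T$ is isotopic into $Y$, it follows that $c_1(X)=0$. Choose a trivialization of $\det_{\mathbb C}TX$. Along $Y$ the bundle $TX$ is the sum of $\xi$ and the trivial complex line spanned by the outward normal, so the trivialization gives a nowhere zero section $v$ of $\xi$.

Let $F\subset X$ be a compact, oriented, properly embedded surface with transverse boundary and no closed components. Define
$$\operatorname{sl}(F):=F\cdot F',$$
where $F'$ is a perturbation of $F$ whose boundary is $\partial F$ pushed off along $v$. This integer is additive over the components of $F$. It depends only on the class of $F$ in $H_2(X,\partial F)$, and it is unchanged by isotopies during which the boundary stays transverse. For a surface $Q\subset Y$ with transverse boundary, $\operatorname{sl}(Q)$ is defined by pushing the interior of $Q$ into $X$. It is the usual self-linking number of $\partial Q$ with respect to $Q$.

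**2.1. Lemma.** *Let $C\subset X$ be a symplectic surface with transverse boundary. Then $\operatorname{sl}(C)=-\chi(C)$. If $\partial C$ also bounds a surface $Q\subset Y$, then $C\cdot T=0$ and $\operatorname{sl}(Q)=-\chi(C)$.*

*Proof.* Over $C$, the bundle $TX$ is the sum of the symplectic plane bundles $TC$ and $NC$. Along $\partial C$, trivialize the first by the tangent vector of $\partial C$ and the second by $v$. Because $\partial C$ is transverse, the resulting trivialization of the determinant is homotopic to the chosen one, which extends over $C$. So the two relative Euler numbers, $\chi(C)$ and $C\cdot C'$, have sum zero.

The closed cycle $C-Q$ is homologous to a multiple of $T$, and $Q\cdot T=T\cdot T=0$. Hence $C\cdot T=0$ and $\operatorname{sl}(Q)=\operatorname{sl}(C)$. ∎

Call a framed knot in a contact $3$-manifold *realizable* if it is isotopic, as a framed knot, to a Legendrian knot with its contact framing. In $S^3$, the connection between quasipositive annuli and Legendrian framings goes back to Rudolph [21]; see also [2]. The version needed here follows from a standard argument of Eliashberg [6].

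**2.2. Lemma.** *Let $Q\subset Y$ be an embedded annulus with transverse boundary and $\operatorname{sl}(Q)=0$. After a $C^0$-small isotopy fixed near $\partial Q$, some core of $Q$ is Legendrian, and its contact framing is the framing given by $Q$.*

*Proof.* Perturb $Q$ so that its characteristic foliation is Morse–Smale. The foliation points outward along $\partial Q$, and its sources are the positive elliptic points. Let $e_\pm$ and $h_\pm$ count the elliptic and hyperbolic points of each sign. Then
$$\chi(Q)=(e_+-h_+)+(e_--h_-),\qquad \operatorname{sl}(Q)=-(e_+-h_+)+(e_--h_-)$$
(see [9, §4.6]), so $e_+=h_+$.

Suppose there is no closed leaf. Then there is at least one source, and both stable separatrices of each positive hyperbolic point come from sources. These separatrices form a nonempty graph with $e_+$ vertices and $h_+=e_+$ edges, which must contain a circuit. The circuit has an annular neighborhood $U$ that contains no other singular points, and along whose boundary the foliation points outward. Cancel the elliptic and hyperbolic points of the circuit in pairs, using the Elimination Lemma [6; 9, §4.6] inside $U$. By the Poincaré–Bendixson theorem, $U$ now contains a closed leaf.

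So we may assume that $Q$ has a closed leaf. This leaf is Legendrian, and $\xi$ is transverse to $Q$ along it, so its two framings agree. By tightness it bounds no disk in $Q$. It is therefore a core. ∎

## §3. The links

In this section $X$ has its standard form $\lambda=p\,d\theta+q\,d\varphi$. On $Y$ write $(q,p)=(\cos\psi,\sin\psi)$, so that the contact form is
$$\alpha=\sin\psi\,d\theta+\cos\psi\,d\varphi .$$
The outward normal and $\partial/\partial\psi$ form a complex frame whose determinant with respect to $(\partial/\partial p,\partial/\partial q)$ is constant. We may therefore take $v=\partial/\partial\psi$.

Write $X=S^1\times M$, where $S^1$ is the $\theta$-circle and $M$ is the solid torus with coordinates $(\varphi,q,p)$. Then $Y=S^1\times\Sigma$, where $\Sigma:=\partial M$ has coordinates $(\varphi,\psi)$. The circles
$$\gamma_0:=\{\psi=0\},\qquad \gamma_\pi:=\{\psi=\pi\}$$
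cut $\Sigma$ into the annuli $\Sigma_\pm:=\{\pm\sin\psi\ge0\}$. The surface $F_N$ has components of three kinds.

**A disk.** Choose $s_0\in(0,\pi/4)$ and a smooth odd function $u$ on $[-\pi,\pi]$ such that:

- $u(s)=s$ for $|s|\ge\pi/4$, and $|u(s)|\le\pi/4$ for $|s|\le\pi/4$;
- the only zeros of $u$ are $-s_0$, $0$ and $s_0$, and they are simple.

Then $|u(s)-s|<\pi/2$ for all $s$. Define a knot $w\subset Y$ by
$$(\theta,\varphi,\psi)=(-\cos s,\ \sin s,\ u(s)).\tag{3.1}$$
It is transverse, since $\alpha(w'(s))=\cos(u(s)-s)>0$.

Let $c$ be the projection of $w$ to $\Sigma$. The parts $|s|\le\pi/2$ and $|s|\ge\pi/2$ of $c$ are graphs over $-1\le\varphi\le1$, and they meet only at their ends. So $c$ is a simple closed curve. It is a meridian of $M$, and so bounds a properly embedded disk $\Delta\subset M$. Extend the function $-\cos s$ from $c$ to a function $\Delta\to[-1,1]$, and let $D\subset S^1\times M$ be the graph of the extension. Then $D$ is a disk bounded by $w$.

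The curve $c$ crosses $\gamma_0$ three times and $\gamma_\pi$ once. Its arc $-s_0\le s\le0$ cuts a half-disk $E_+$ from $\Sigma_+$, and its arc $0\le s\le s_0$ cuts a half-disk $E_-$ from $\Sigma_-$. Choose interior points $x_\pm=(\varphi_\pm,\psi_\pm)\in E_\pm$.

**A vertical annulus.** Since $M\setminus\Delta$ is connected, it contains a properly embedded arc from $x_+$ to $x_-$. Let $A$ be the product of $S^1$ with this arc. Orient $A$ so that $\theta$ increases along $S^1\times\{x_+\}$ and decreases along $S^1\times\{x_-\}$. Then $\partial A$ is transverse, and $A\cap D=\varnothing$.

**Two horizontal annuli.** Choose a periodic function $g(\varphi)$ with $|g|\le1$ and $-g'(\varphi_+)>\cot\psi_+$. Define $h(\varphi)\in(0,\pi)$ by $\cot h=-g'$, so that $h(\varphi_+)<\psi_+$. For small $\delta>0$ put
$$R_0:=\{\theta=\pi+g(\varphi),\ |\psi-h(\varphi)|\le\delta\},\qquad R_\pi:=\{\theta=\pi,\ |\psi+\pi/2|\le\delta\}.$$
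On these annuli $\alpha$ restricts to $\sin\psi\,(\cot\psi-\cot h)\,d\varphi$ and to $\cos\psi\,d\varphi$, respectively. In each case the coefficient has opposite signs on the two boundary circles. So each annulus can be oriented to have transverse boundary. (They are Legendrian ribbons in the sense of [2].)

Each of $R_0$ and $R_\pi$ is a graph over a strip in $\Sigma$. Choose small disks $U_\pm\subset\operatorname{Int}E_\pm$ about $x_\pm$. If these disks and $\delta$ are small enough, then the strips miss $U_+\cup U_-$, and their cores are isotopic in $\Sigma\setminus(U_+\cup U_-)$ to $\gamma_0$ and $\gamma_\pi$, respectively.

The two annuli miss each other and $\partial A$. They also miss $D$, because $|\theta-\pi|\le1$ on them while $|\theta|\le1$ on $D$. Push their interiors slightly into $X$.

Now let $F_N$ be the disjoint union of

- $N$ small $\theta$-translates of $D$;
- $2N$ parallel copies of $A$, whose arcs end in $U_+$ and $U_-$;
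- $2N$ small $\theta$-translates of each of $R_0$ and $R_\pi$.

Put $L_N:=\partial F_N$.

**3.2. Proposition.** *The surface $F_N$ is sharp, and $\chi(F_N)=\chi_s(L_N)=N$.*

*Proof.* The push-off of $\partial A$ along $v$ is $S^1$-invariant, and it bounds a parallel copy of $A$. So $\operatorname{sl}(A)=0$.

Along $\partial R_0$ and $\partial R_\pi$, the fields $\partial/\partial\psi$ and $\partial/\partial\theta$ are independent modulo the tangent line, so they give the same framing. Since $\theta$-translates of $R_0$ or $R_\pi$ are disjoint, $\operatorname{sl}(R_0)=\operatorname{sl}(R_\pi)=0$.

Replacing $u(s)$ in (3.1) by $(1-\tau)u(s)+\tau s$, for $0\le\tau\le1$, gives a transverse isotopy from $w$ to the boundary of the complex disk $\{\theta=-q,\ \varphi=p\}$. (This isotopy crosses $\partial A$, which is irrelevant to $\operatorname{sl}(D)$.) Since $\pi_2(X)=0$, any two disks with the same boundary are homologous relative to it. So $\operatorname{sl}(D)=-1$ by 2.1. Altogether, $\operatorname{sl}(F_N)=-N=-\chi(F_N)$.

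The only components of $L_N$ that are null-homotopic in $X$ are the $N$ translates of $w$. So a surface bounded by $L_N$ has at most $N$ disk components, and $\chi_s(L_N)\le N$. ∎

## §4. Zigzags and fillings

Let $S$ be a closed oriented surface of genus $2$, written as the union of two pairs of pants $P_+$ and $P_-$ with common boundary $\Gamma$. A *fold* is a map $\rho$ from $S$ to a pair of pants $P$ that restricts to a homeomorphism on each of $P_\pm$.

A simple closed curve $z\subset S$, transverse to $\Gamma$, is a *zigzag* if the components of $\Gamma$ can be labelled $\Gamma_0,\Gamma_1,\Gamma_2$ so that each of $z\cap P_+$ and $z\cap P_-$ consists of two arcs:

- one arc joining $\Gamma_0$ to $\Gamma_1$;
- one arc with both ends on $\Gamma_0$, separating $\Gamma_1$ from $\Gamma_2$.

**4.1. Lemma.** *No fold takes a zigzag to a null-homotopic loop.*

*Proof.* Label the boundary circles of $P$ by means of the fold $\rho$. Because $z$ is connected, the loop $\rho(z)$ is a concatenation $b\,a'\,b'\,a$ of four simple arcs, where

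- $b$ runs from $\Gamma_1$ to $\Gamma_0$, and $a$ runs from $\Gamma_0$ to $\Gamma_1$;
- $a'$ and $b'$ have both ends on $\Gamma_0$, and each separates $\Gamma_1$ from $\Gamma_2$;
- $a\cap a'=\varnothing$ and $b\cap b'=\varnothing$.

Regard $P$ as an annulus, bounded by $\Gamma_0$ and $\Gamma_1$, with one hole. The universal cover of the annulus gives a cover $\widehat P$ of $P$. It is the strip $\mathbb R\times[0,1]$ with a hole about each point $(m,\frac12)$, $m\in\mathbb Z$, and the edge $\mathbb R\times\{0\}$ lies over $\Gamma_0$. Use this edge as base point. Then $\pi_1(\widehat P)$ is free on the classes $y_m$, where $y_m$ is an arc that leaves the edge, passes over the $m$th hole from left to right, and returns.

Suppose $\rho(z)$ is null-homotopic. Then it lifts to a null-homotopic loop in $\widehat P$, for whose four arcs we keep the same names. Let $r_1,r_2,r_3\in\mathbb R$ be the terminal points of $b,a',b'$.

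The arc $a$ reaches the upper edge without meeting $a'$, so $r_3$ is not between $r_1$ and $r_2$. For the same reason, $r_1$ is not between $r_2$ and $r_3$. After a reflection we may thus assume $r_1<r_2<r_3$. The arc $a'$ cuts off a half-disk with one hole, which embeds in $P$, and so does $b'$. Hence $r_2-r_1<1$ and $r_3-r_2<1$, and $a'$ and $b'$ represent $y_i$ and $y_j$ for some $i$ and $j$.

The integer translates of $a$ cut $\widehat P$ into cells, each containing one hole. Since $r_3-1<r_2<r_3$, the arc $a'$ lies in the cell immediately to the left of $a$. In a pair of pants, a simple arc joining two given boundary circles is unique up to isotopy with its ends sliding on the boundary. So $a$ is isotopic to the vertical segment at $i+\frac12$. Likewise $b'$ lies in the cell immediately to the right of $b$, and $b$ is isotopic to the vertical segment at $j-\frac12$.

The loop $a'\,b'\,a\,b$ therefore represents
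$$y_iy_j\,(y_jy_{j+1}\cdots y_i)^{-1}\quad\text{if } j\le i,\qquad\qquad y_iy_j\,(y_{i+1}\cdots y_{j-1})\quad\text{if } j>i .$$
The exponent sum vanishes only if $j=i-1$. In that case the word is $y_iy_{i-1}y_i^{-1}y_{i-1}^{-1}$, which is not trivial. This is a contradiction. ∎

In $S^1\times S$, give the *vertical* knots $S^1\times\{x\}$ their product framing, and give the *horizontal* knots $\{0\}\times\gamma$ the framing by $\{0\}\times S$. The *dividing set* of an $S^1$-invariant contact structure is the multicurve in $S$ over which the vertical knots are Legendrian. It determines the structure up to equivariant diffeomorphism [19]. Three known results will be used.

**(4.2)** (Giroux [10, §4], Honda [13].) A tight contact structure on $S^1\times S$ in which the vertical knot is realizable is isotopic to an $S^1$-invariant one. The dividing set of a tight invariant structure on $S^1\times S$ is nonempty and has no contractible component.

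**(4.3)** (Giroux's semi-local Bennequin inequality [10, §4]; compare Kanda [15].) Let an $\mathbb R$-invariant contact structure on $\mathbb R\times S$ have dividing set $\Gamma'$, with no contractible component. If a Legendrian knot is isotopic to $\{0\}\times\gamma$, then its contact framing, measured against the horizontal framing, is at most $-\frac12\,i(\gamma,\Gamma')$. Here $i$ is the geometric intersection number.

**(4.4)** (Lisi, Van Horn-Morris and Wendl [18, §1], a special case of their theorem on circle bundles.) Let an $S^1$-invariant contact structure on $S^1\times S$ have nonempty dividing set $\Gamma'$, and suppose $S\setminus\Gamma'$ has a planar component. If the structure is strongly fillable, then $S\setminus\Gamma'$ has exactly two components, and they are diffeomorphic. In that case the minimal strong filling is unique up to symplectic deformation equivalence.

**4.5. Proposition.** *Let $Z$ be a compact $4$-manifold with a Liouville form, and let $\partial Z=S^1\times S$. Suppose that the vertical knot and the three horizontal knots over the components of $\Gamma$ are each realizable. If $z\subset S$ is a zigzag, then $\{0\}\times z$ is not null-homotopic in $Z$.*

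*Proof.* The contact structure $\zeta$ on $\partial Z$ is tight. By (4.2) it is isotopic to an invariant structure. Let $\zeta'$ be *any* invariant structure isotopic to $\zeta$, and let $\Gamma'$ be its dividing set. We first show that $\Gamma'$ is isotopic to $\Gamma$.

An isotopy of a horizontal knot lifts to $\mathbb R\times S$. So (4.3) gives $i(\gamma,\Gamma')=0$ for every component $\gamma$ of $\Gamma$. Since $\Gamma$ is a pants decomposition, every component of $\Gamma'$ is parallel to a component of $\Gamma$. If two components of $\Gamma'$ were parallel, then $S\setminus\Gamma'$ would have an annular component, and (4.4) would force $S$ to be a torus. Moreover $\Gamma'$ separates $S$, which no proper subcollection of $\Gamma$ does. Hence $\Gamma'$ is isotopic to $\Gamma$.

Let $\lambda_P$ be a Liouville form on a pair of pants $P$. Give
$$Z_0:=S^1\times[-1,1]\times P$$
the form $p\,d\theta+\lambda_P$, and round its corners invariantly. Then $\partial Z_0=S^1\times S_0$, where $S_0$ is the double of $P$. The contact structure $\zeta_0$ on $\partial Z_0$ is invariant, and its dividing set is the curve $\partial P$ along which $P$ is doubled. So $Z_0$ and $Z$ fill the same contact manifold. Both are exact, hence minimal. By (4.4) and Gray stability, there is a diffeomorphism $f:Z\to Z_0$ such that $f^*\zeta_0$ is isotopic to $\zeta$.

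An isomorphism $\pi_1(S^1\times S)\to\pi_1(S^1\times S_0)$ preserves the center. By Waldhausen's theorem [24], we may therefore isotope $f$ so that on the boundary
$$f(\theta,x)=(\pm\theta+k(x),\ f_0(x)),$$
for some map $k:S\to S^1$ and some diffeomorphism $f_0:S\to S_0$. Now $f^*\zeta_0$ is invariant, with dividing set $f_0^{-1}(\partial P)$. By the first part of the proof, a further isotopy arranges that $f_0(\Gamma)=\partial P$.

The composite
$$\{0\}\times S\subset Z\xrightarrow{\ f\ }Z_0\longrightarrow P$$
is then homotopic to a fold. By 4.1, the image of $z$ is not null-homotopic. ∎

## §5. Estimates for complex curves

**5.1. Theorem.** *Let $\lambda$ be any Liouville form on $X$. If $C\subset X$ is a symplectic surface whose boundary is transverse and smoothly isotopic to $L_N$, then $\chi(C)\le0$.*

*Proof.* Extend the isotopy over $X$, and use it to transport both $C$ and $\lambda$. We may then assume that $\partial C=L_N$, with $\lambda$ an unknown Liouville form to which §2 applies. By exactness, $C$ has no closed components. Suppose that $\chi(C)>0$.

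*Step 1: four components of $C$.* Since $\chi(C)>0$, some component $D'$ of $C$ is a disk. Its boundary is a translate of $w$, and $C$ has at most $N$ disk components. A connected surface with $\beta$ boundary circles and negative Euler characteristic has $\chi\le-\beta/3$. So fewer than $3N$ components of $L_N$ lie on components of $C$ with $\chi<0$.

The copies of $\partial A$, of $\partial R_0$ and of $\partial R_\pi$ form three families of $4N$ circles each, and none of these circles bounds a disk in $X$. Hence each family contains a circle that lies on an annular component of $C$. Call the three annuli $A'$, $R_0'$ and $R_\pi'$.

The two boundary circles of an annulus represent inverse elements of $\pi_1(X)=\mathbb Z^2$. Therefore
$$\partial A'=S^1\times\{x'_+,x'_-\}\quad\text{for some } x'_\pm\in U_\pm .$$
This link bounds an annulus $Q\subset Y$, the product of $S^1$ with an arc in $\Sigma$. By 2.1 we have $A'\cdot T=0$, so $[A']=0$ in $H_2(X,Y)$. Thus there is a homomorphism
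$$\kappa:H_1(X\setminus A')\to\mathbb Z/2$$
that is nonzero on a meridian of $A'$. A vertical circle and $\{0\}\times\gamma_\pi$ form a basis of $H_1(X)$. After adding a class from $H^1(X;\mathbb Z/2)$, we may assume that $\kappa$ vanishes on both. Then $\kappa$ is nonzero on $\{0\}\times\gamma_0$, because $\{0\}\times\Sigma_+$ meets $A'$ exactly once.

It follows that $\kappa$ is nonzero on the circles of the $\partial R_0$ family and zero on those of the $\partial R_\pi$ family. So no annulus disjoint from $A'$ joins these two families. Hence $\partial R_0'$ consists of two oppositely oriented circles of the $\partial R_0$ family. They bound an annulus $Q_0\subset Y\setminus\partial A'$ which is a graph over the same strip as $R_0$. In the same way, $\partial R_\pi'$ bounds a graph $Q_\pi\subset Y\setminus\partial A'$ over the same strip as $R_\pi$.

*Step 2: three Legendrian knots.* By 2.1, $\operatorname{sl}(Q)=\operatorname{sl}(Q_0)=\operatorname{sl}(Q_\pi)=0$. Apply 2.2 to each of these annuli separately. This gives Legendrian knots $\Lambda$, $\Lambda_0$ and $\Lambda_\pi$ in $Y\setminus\partial A'$. With their contact framings, they are isotopic *in $Y\setminus\partial A'$* to a vertical knot, to $\{0\}\times\gamma_0$ and to $\{0\}\times\gamma_\pi$, with the product and horizontal framings.

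*Step 3: a double cover.* Let $\Pi:Z\to X$ be the double cover branched along $A'$ that is determined by $\kappa$. Near the branch locus it is the map $A'\times D^2\to A'\times D^2$ given by $(x,t)\mapsto(x,t^2)$. Let $\eta:=\sigma(|t|)\,d\arg t$, where $\sigma(r)=r^2$ near $0$ and $\sigma$ has small support. Put
$$\widetilde\lambda:=\Pi^*\lambda+\varepsilon\eta .$$

The form $\Pi^*(d\lambda\wedge d\lambda)$ is nonnegative and vanishes only on the branch locus. There $\Pi^*d\lambda\wedge d\eta>0$, because $A'$ is symplectic. On $\partial Z$, the form $\Pi^*(\lambda\wedge d\lambda)$ is likewise nonnegative and vanishes only on the branch locus. There $\eta=0$ and $\Pi^*\lambda\wedge d\eta>0$, because $\partial A'$ is transverse. So $\widetilde\lambda$ is a Liouville form on $Z$ for small $\varepsilon>0$. Choose the support of $\eta$ to miss the preimages of $\Lambda$, $\Lambda_0$ and $\Lambda_\pi$, so that these preimages are Legendrian.

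Since $\kappa$ vanishes on vertical circles, $\partial Z=S^1\times S$, where $S\to\Sigma$ is a double cover branched at $x'_+$ and $x'_-$. The preimage of $\gamma_0$ is a single circle $\Gamma_0$, and the preimage of $\gamma_\pi$ is a pair of circles $\Gamma_1,\Gamma_2$. The preimages $P_\pm$ of $\Sigma_\pm$ are pairs of pants with common boundary $\Gamma:=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. The framed isotopies of Step 2 lift to $\partial Z$. So the vertical knot and the three horizontal knots over $\Gamma$ are realizable, and $Z$ satisfies the hypotheses of 4.5.

*Step 4: the disk.* Since $D'$ misses $A'$, it lifts to a disk in $Z$. The knot $\partial D'$ is homotopic in $Y\setminus\partial A'$ to $\{0\}\times c$. So $c$ lifts homeomorphically to a simple closed curve $z\subset S$, and $\{0\}\times z$ is null-homotopic in $Z$.

Each of $z\cap P_\pm$ consists of two arcs. One joins $\Gamma_0$ to the unique lift of $\gamma_\pi$ that $z$ meets, say $\Gamma_1$. The other covers the arc that cuts off $E_\pm$. The branch point $x'_\pm$ lies in $E_\pm$, and $\kappa$ vanishes on $\gamma_\pi$. So the preimage of $\Sigma_\pm\setminus E_\pm$ is a pair of annuli, one containing $\Gamma_1$ and the other containing $\Gamma_2$. The second arc of $z\cap P_\pm$ is the frontier in $P_\pm$ of one of these annuli, and therefore separates $\Gamma_1$ from $\Gamma_2$.

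Thus $z$ is a zigzag, which contradicts 4.5. ∎

The Theorem of §1 follows from 3.2 and 5.1.

**Remarks.** (1) For the standard structure on $X$, the class of $F_N$ in $H_2(X,L_N)$ contains no symplectic surface bounded by $L_N$, of any genus. Indeed, by 2.1 such a surface would have Euler characteristic $N$. Whether $L_N$ bounds complex curves with $\chi\le0$ in other classes is not decided here.

(2) The horizontal annuli are what make the result a statement about smooth link types. They contribute nothing to $\chi(F_N)$. By 2.2 and (4.3), however, they fix the position of the dividing set relative to the other components, whichever transverse representative is chosen.

(3) The construction needs a nonseparating disk $\Delta$ in order to join $x_+$ to $x_-$; correspondingly, $F_N\cdot T=\pm N$. The ball has no such homology class, and these examples do not decide whether equality in Rudolph's original inequality implies quasipositivity.
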